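\documentclass{amsart}
\usepackage{amssymb,latexsym,amsfonts}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\capa{\operatorname{cap}}
\def\cof{\operatorname{cof}}
\def\supp{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}
\title[The escaping set: a short proof]{A short proof that the escaping set
of a quasiregular mapping has an unbounded component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Fletcher, Langley and Meyer proved that a quasiregular mapping
whose maximum modulus grows fast enough has escaping points, and that its
escaping set has an unbounded component when the mapping is defined on all of
$\R^N$. We obtain both statements from one short argument, which needs neither
Rickman's Picard theorem nor normal families. The argument also gives an
unbounded component when the mapping is defined only near infinity, and a
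growth constant whose logarithm has the best possible order in the dilatation.
\end{abstract}
\maketitle

\section{Introduction}

The escaping set $I(f)$ of a mapping $f$ consists of the points $x$ for which
the iterates $f^n(x)$ are all defined and tend to infinity. For transcendental
entire functions $f:\C\to\C$, Eremenko \cite{Er} showed by Wiman--Valiron
theory that $I(f)$ is non-empty. Dom\'inguez \cite{Dom} found another proof,
based on Bohr's covering theorem, and Rippon and Stallard \cite{RS1} proved
that $I(f)$ has an unbounded component. The subject is surveyed in \cite{BR}.

Bergweiler, Fletcher, Langley and Meyer \cite{BFLM} carried these results over
to quasiregular mappings in $\R^N$. Their proof derives a Bohr type theorem
from Rickman's Picard theorem \cite{Ri1}, by way of Miniowitz's normality
criterion \cite{Min} and a Schottky type lemma. It then finds an escaping point
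by filling in the holes of successive images of a ring. A further argument,
using preimages of continua, produces the unbounded component. Later work on
the fast escaping set \cite{BDF} and on self-maps of punctured space \cite{NS}
also relies on Miniowitz's criterion and on preimages of continua.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{BFLM}, in the following stronger form.

\begin{thm}\label{main}
For $N\geq 2$ and $K>1$ there is a constant $J=J(N,K)>1$ for which the
following holds. Suppose that $f:D\to\R^N$ is $K$-quasiregular on a domain
$D\subseteq \R^N$ containing $\{x\in\R^N:|x|\geq R\}$, where $R>0$, and that
\begin{equation}\label{growth}
\liminf_{r\to\infty}\frac{M(r,f)}{r}\geq J,\quad\hbox{where}\quad
M(r,f)=\max_{|x|=r}|f(x)| .
\end{equation}
Then $I(f)$ has an unbounded component, and in particular is non-empty.
One may take $J=\exp(C_NK^{1/N})$, where $C_N$ depends only on $N$.
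\end{thm}

In \cite[Theorem 1.1]{BFLM} the unbounded component is obtained only for
$D=\R^N$. Whether this restriction can be dropped is left open at the end of
\cite[\S5]{BFLM}, and Theorem~\ref{main} shows that it can.

The proof has two steps. In \S\ref{bohr} a single comparison of capacities
shows that the image of a large ring contains a larger sphere. In
\S\ref{pfmain} we deduce, using only that $f$ is open, that a certain closed
subset of $I(f)$ meets the boundary of \emph{every} bounded open set containing
a fixed ball. Such a set must have an unbounded component, so both assertions
of the theorem follow at once. Apart from openness, the only fact about
quasiregular mappings used in these steps is the capacity inequality of Martio,
Rickman and V\"ais\"al\"a. It is recalled in \S\ref{qr} and, so that nothing is
concealed in it, proved directly in \S\ref{pfcap}.

Several of the ideas are borrowed. Combining a Bohr type theorem with a
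pull-back of boundary points is the method of Dom\'inguez \cite{Dom}, which is
also followed in \cite{BFLM}. Rippon and Stallard \cite[\S4]{RS2} applied this
pull-back to arbitrary bounded simply connected domains meeting the Julia set
of an entire function, in proving that $I(f)\cup\{\infty\}$ is connected.
Comparing the capacities of a condenser and its image is the classical way to
prove distortion theorems \cite[Chapter III]{Ri2}.

The exponent $1/N$ in Theorem~\ref{main} cannot be lowered, as a variant of an
example in \cite[\S1]{BFLM} shows. Let $T$ be the rotation of $\R^N$ which
changes the signs of $x_1$ and $x_2$, and set
$$
\mu=K^{1/N}-1,\qquad g(0)=0,\qquad g(x)=e^{\mu x_1/|x|}\,Tx\quad(x\neq0).
$$
With $\theta=x/|x|$ and $v=e_1-\theta_1\theta$ we have
$g'(x)=e^{\mu\theta_1}T(I+\mu\theta v^{\top})$. Since $v\perp\theta$ and
$|v|\leq1$, the matrix $I+\mu\theta v^{\top}$ has determinant $1$, and both it
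and its inverse $I-\mu\theta v^{\top}$ have norm at most $1+\mu=K^{1/N}$. Thus
$g$ is Lipschitz and $K$-quasiregular. But $g\circ g$ is the identity, so
$I(g)$ is empty, while $M(r,g)=e^{\mu}r$. Hence any admissible $J$ satisfies
$\log J>K^{1/N}-1$.

\section{Theorems of Reshetnyak and of Martio, Rickman and V\"ais\"al\"a}
\label{qr}

We write $B(r)$ and $S(r)$ for the open ball and the sphere of radius $r$ about
$0$, and $A(r,s)=\{x\in\R^N:r<|x|<s\}$. The area of $S(1)$ is denoted by
$\omega$.

A continuous mapping $f:G\to\R^N$ of class $W^1_{N,loc}$ on a domain
$G\subseteq\R^N$ is $K$-quasiregular if
\begin{equation}\label{def}
|f'(x)|^N\leq KJ_f(x)\quad\hbox{and}\quad J_f(x)\leq K\ell(f'(x))^N
\quad\hbox{a.e.\ in }G,
\end{equation}
where $J_f=\det f'$ and $\ell(f'(x))=\min_{|h|=1}|f'(x)h|$. By a theorem of
Reshetnyak \cite[Theorem I.4.1]{Ri2}, such a mapping is open unless it is
constant.

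If $C$ is a non-empty compact subset of an open set $G\subseteq\R^N$, then
$$
\capa(G,C)=\inf_u\int_{\R^N}|\nabla u|^N\,dx,
$$
where $u$ runs over the non-negative Lipschitz functions with compact support
in $G$ and $u\geq1$ on $C$. By mollification, smooth $u$ give the same infimum.
The capacity inequality reads as follows; see also
\cite[Theorem II.10.10]{Ri2}.

\begin{thm}[\cite{MRV}]\label{capineq}
If $f$ is non-constant and $K$-quasiregular on a domain $G$, and $C\subseteq G$
is compact and non-empty, then
$$
\capa(f(G),f(C))\leq K\capa(G,C).
$$
\end{thm}

\section{Two standard lemmas}

Neither of the following well-known facts involves quasiregular mappings. The
first goes back to Gehring's oscillation lemma \cite{Geh}; compare
\cite[Theorem 10.12]{Va}.

\begin{lem}\label{lower}
There exists $c>0$, depending only on $N$, such that if $0<a<b$ and every
sphere $S(r)$ with $a<r<b$ meets both $C$ and $\R^N\setminus G$, then
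$\capa(G,C)\geq c\log(b/a)$.
\end{lem}

\begin{proof}
Let $u$ be a smooth function as in the definition of $\capa(G,C)$. Since $N$
exceeds the dimension of $S(1)$, Morrey's inequality on $S(1)$ gives, after
scaling,
$$
c\,\Big(\max_{S(r)}u-\min_{S(r)}u\Big)^N\leq r\int_{S(r)}|\nabla u|^N\,d\sigma ,
$$
with $c=c(N)>0$. For $a<r<b$ the left side is at least $c$. Divide by $r$ and
integrate over $(a,b)$.
\end{proof}

\begin{lem}\label{separate}
If a closed set $X\subseteq\R^N$ has no unbounded component, then every compact
subset of $\R^N$ lies in a bounded open set whose boundary misses $X$.
\end{lem}

\begin{proof}
Taking finite unions, we need only find such a neighbourhood of each point $x$,
and we may assume that $x\in X$. Choose a ball $B(\rho)$ containing the
component of $x$ in $X$. In the compact space $Y=X\cap\overline{B(\rho)}$, the
component of $x$ is the intersection of the open and closed subsets of $Y$
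containing $x$ \cite[Theorem 6.1.23]{Eng}. By compactness one of these subsets,
say $Z$, misses $S(\rho)$. Then $Z$ is compact and $X\setminus Z$ is closed, so
the $\varepsilon$-neighbourhood of $Z$ will do for small $\varepsilon$.
\end{proof}

\section{A covering lemma of Bohr type}\label{bohr}

With $c$ as in Lemma~\ref{lower}, put
$$
\lambda=\exp(K^{1/N}),\qquad L=\lambda^{1+2\omega/c},\qquad J=\lambda^2L .
$$
Thus $J=\exp(C_NK^{1/N})$ with $C_N=3+2\omega/c$, and
\begin{equation}\label{choice}
2K\omega(\log\lambda)^{1-N}=2\omega\log\lambda<c\log L .
\end{equation}
Let $f$ be as in Theorem~\ref{main}. By (\ref{growth}), $f$ is non-constant and
hence open. Since $J/\lambda>2L$, it also follows from (\ref{growth}) that
there exists $t_0>\lambda^2R$ with
\begin{equation}\label{large}
M(R,f)\leq2t,\quad M(\lambda R,f)\leq2t,\quad M(t/\lambda,f)\geq2Lt
\qquad\hbox{for all }t\geq t_0 .
\end{equation}
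The next lemma takes the place of \cite[Lemma 4.1]{BFLM}.

\begin{lem}\label{cover}
For each $t\geq t_0$ there exists $s>2t$ with $S(s)\subseteq f(A(R,t))$.
\end{lem}

\begin{proof}
Let $G=A(R,t)$ and $C=\overline{A(\lambda R,t/\lambda)}$. Let $u$ be the
continuous function which is $1$ on $C$, vanishes off $G$, and is affine in
$\log|x|$ on each of the two rings making up $G\setminus C$. On these rings
$|\nabla u|=1/(|x|\log\lambda)$. Testing with
$(u-\varepsilon)^+/(1-\varepsilon)$ and letting $\varepsilon\to0$ gives
$\capa(G,C)\leq2\omega(\log\lambda)^{1-N}$.

The set $f(C)$ is connected, so by (\ref{large}) it meets every sphere $S(s)$
with $2t<s<2Lt$. If none of these spheres lay in $f(G)$, then
Lemma~\ref{lower} and Theorem~\ref{capineq} would give
$$
c\log L\leq\capa(f(G),f(C))\leq K\capa(G,C)\leq2K\omega(\log\lambda)^{1-N},
$$
contrary to (\ref{choice}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

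We keep the notation of \S\ref{bohr}.

\begin{lem}\label{step}
If $t\geq t_0$ and $U$ is a bounded open set containing $\overline{B(t)}$, then
there is a bounded open set $V$ containing $\overline{B(2t)}$ with
$\partial V\subseteq f(\partial U)$.
\end{lem}

\begin{proof}
Take $s$ from Lemma~\ref{cover} and set
$$
W=U\setminus\overline{B(R)},\qquad V=f(W)\cup B(s).
$$
Since $f$ is open and $\overline W$ is a compact subset of $D$, the set $V$ is
open and bounded. It contains $\overline{B(s)}$, because
$S(s)\subseteq f(A(R,t))\subseteq f(W)$. So if $y\in\partial V$ then $|y|>s$
and $y\in f(\overline W)\setminus f(W)$. Hence $y=f(x)$ for some
$x\in\partial W\subseteq\partial U\cup S(R)$. As $|y|>2t\geq M(R,f)$, we must
have $x\in\partial U$.
\end{proof}

Now define
$$
X_n=\{x\in\R^N:|f^k(x)|\geq2^kt_0\hbox{ for }0\leq k\leq n\},\qquad
X=\bigcap_{n=0}^\infty X_n .
$$
Each of these inequalities ensures that the next iterate is defined, since
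$t_0>R$. The $X_n$ are closed and decreasing, and $X\subseteq I(f)$.

Let $U_0$ be any bounded open set containing $\overline{B(t_0)}$.
Lemma~\ref{step} yields bounded open sets $U_1,U_2,\ldots$ with
$$
\overline{B(2^nt_0)}\subseteq U_n\quad\hbox{and}\quad
\partial U_{n+1}\subseteq f(\partial U_n)\quad\hbox{for }n\geq0 .
$$
Pulling back any point of $\partial U_n$, we find a point $x$ with
$f^k(x)\in\partial U_k$ for $0\leq k\leq n$, so that
$x\in\partial U_0\cap X_n$. The nested compact sets $\partial U_0\cap X_n$ are
therefore non-empty, and so $\partial U_0$ meets $X$. Since $U_0$ was
arbitrary, Lemma~\ref{separate} shows that $X$ has an unbounded component. This
lies in a component of $I(f)$, and Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem \ref{capineq}}\label{pfcap}

This section may be skipped by readers who know the capacity inequality. As in
the classical proofs we push a test function forward by $f$. We use a smoothed
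sum over preimages; sums over preimages are a standard device in this context
(compare \cite{Ma}).

Besides openness we need two facts of Sobolev calculus. The change of variables
formula \cite[Proposition I.4.14]{Ri2} implies that
\begin{equation}\label{area}
\int_P\psi(f(x))J_f(x)\,dx\geq\int_{f(P)}\psi(z)\,dz
\end{equation}
for open $P\subseteq G$ and continuous $\psi\geq0$. Next, the cofactor matrix
$\cof f'$ satisfies $(\cof f')(f')^{\top}=J_fI$, and its rows are divergence
free:
\begin{equation}\label{piola}
\int_G(\cof f')\nabla h\,dx=0
\quad\hbox{for $h\in W^1_N(G)$ with compact support in $G$.}
\end{equation}
This is Piola's identity for smooth $f$, and follows in general by
approximating $f$ in $W^1_{N,loc}$. Note also that
$|\cof f'|=J_f/\ell(f')$ where $J_f>0$, and that $f'=0$ a.e.\ where $J_f=0$. So
(\ref{def}) gives
\begin{equation}\label{cof}
|\cof f'|\leq K^{1/N}J_f^{(N-1)/N}\quad\hbox{a.e.}
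\end{equation}

Let $u\geq0$ be smooth with compact support in $G$ and $u>1$ on $C$. Such
functions suffice to compute $\capa(G,C)$. Let $\phi\geq0$ be smooth with
integral $1$ and support in $B(\delta)$, and define the smooth function
$$
v(y)=\int_Gu(x)^N\phi(y-f(x))J_f(x)\,dx .
$$
Put $P=\{x:u(x)>1\}$. The compact sets $f(\supp u)$ and $f(C)$ lie in the open
sets $f(G)$ and $f(P)$ respectively. Hence, if $\delta$ is small, $v$ has
compact support in $f(G)$, and $v\geq1$ on $f(C)$ by (\ref{area}).

Applying (\ref{piola}) with $h(x)=u(x)^N\phi(y-f(x))$ gives
$$
\nabla v(y)=\int_Gu^N\,(\nabla\phi)(y-f)\,J_f\,dx
=N\int_Gu^{N-1}\phi(y-f)\,(\cof f')\nabla u\,dx .
$$
By (\ref{cof}) and H\"older's inequality,
$$
|\nabla v(y)|^N\leq N^NK\,v(y)^{N-1}\int_G\phi(y-f)\,|\nabla u|^N\,dx .
$$
Thus the continuous function $w=v^{1/N}$ satisfies
$$
|\nabla w(y)|^N\leq K\int_G\phi(y-f)\,|\nabla u|^N\,dx
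$$
wherever $w(y)>0$. The right side is bounded, so $w$ is Lipschitz, and
$\nabla w=0$ a.e.\ where $w=0$. Integrating in $y$ we obtain
$$
\capa(f(G),f(C))\leq\int_{\R^N}|\nabla w|^N\,dy\leq K\int_G|\nabla u|^N\,dx ,
$$
and it remains only to take the infimum over $u$. \qed

\begin{thebibliography}{99}

\bibitem{BDF}
W. Bergweiler, D. Drasin and A. Fletcher, The fast escaping set for
quasiregular mappings, Anal. Math. Phys. 4 (2014), 83--98.

\bibitem{BFLM}
W. Bergweiler, A. Fletcher, J. Langley and J. Meyer, The escaping set of a
quasiregular mapping, Proc. Amer. Math. Soc. 137 (2009), 641--651;
arXiv:0802.0119.

\bibitem{BR}
W. Bergweiler and L. Rempe, The escaping set in transcendental dynamics,
arXiv:2507.11370.

\bibitem{Dom}
P. Dom\'inguez, Dynamics of transcendental meromorphic functions, Ann. Acad.
Sci. Fenn. Math. 23 (1998), 225--250.

\bibitem{Eng}
R. Engelking, \emph{General topology}, 2nd ed., Heldermann, Berlin, 1989.

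\bibitem{Er}
A. E. Eremenko, On the iteration of entire functions, in \emph{Dynamical
systems and ergodic theory}, Banach Center Publ. 23, PWN, Warsaw, 1989,
339--345.

\bibitem{Geh}
F. W. Gehring, Rings and quasiconformal mappings in space, Trans. Amer. Math.
Soc. 103 (1962), 353--393.

\bibitem{Ma}
O. Martio, A capacity inequality for quasiregular mappings, Ann. Acad. Sci.
Fenn. Ser. A I 474 (1970).

\bibitem{MRV}
O. Martio, S. Rickman and J. V\"ais\"al\"a, Definitions for quasiregular
mappings, Ann. Acad. Sci. Fenn. Ser. A I 448 (1969).

\bibitem{Min}
R. Miniowitz, Normal families of quasimeromorphic mappings, Proc. Amer. Math.
Soc. 84 (1982), 35--43.

\bibitem{NS}
D. A. Nicks and D. J. Sixsmith, The dynamics of quasiregular maps of punctured
space, Indiana Univ. Math. J. 68 (2019), 323--352.

\bibitem{Ri1}
S. Rickman, On the number of omitted values of entire quasiregular mappings,
J. Analyse Math. 37 (1980), 100--117.

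\bibitem{Ri2}
S. Rickman, \emph{Quasiregular mappings}, Ergeb. Math. Grenzgeb. (3) 26,
Springer, Berlin, 1993.

\bibitem{RS1}
P. J. Rippon and G. M. Stallard, On questions of Fatou and Eremenko, Proc.
Amer. Math. Soc. 133 (2005), 1119--1126.

\bibitem{RS2}
P. J. Rippon and G. M. Stallard, Boundaries of escaping Fatou components, Proc.
Amer. Math. Soc. 139 (2011), 2807--2820.

\bibitem{Va}
J. V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings},
Lecture Notes in Math. 229, Springer, Berlin, 1971.

\end{thebibliography}
\end{document}
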